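\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Near-extremal graphs in the spectral Moore problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v(k,\theta)$ be the largest order of a connected $k$-regular graph with second eigenvalue at most $\theta$, and let $b(k,\theta)$ be its bipartite analogue. We study how closely the linear programming bounds for these functions can be approached. We construct graphs which show that the bound on $b(k,\theta)$ has the correct order of magnitude in a range below $\theta=\sqrt{2k}$. In this range they improve on projective planes by a factor of order up to $\sqrt k$. For all large $k$, the same method gives $b(k,2\sqrt{k-1}-1)=\Omega(k^{11/2})$, beyond the order of generalized hexagons. In the opposite direction, let $k\geq64$ and $d\geq2$. We prove that a $k$-regular graph whose second eigenvalue is at most that of a Moore graph of diameter $d$ misses the Moore bound by a constant factor, independent of $k$ and $d$.
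\end{abstract}

\section{Introduction}

Let $\Gamma$ be a simple $k$-regular graph of order $n$ with eigenvalues $k=\lambda_1\geq\lambda_2\geq\cdots\geq\lambda_n$. Write $v(k,\theta)$ for the largest order of a connected $k$-regular graph with $\lambda_2\leq\theta$, and $b(k,\theta)$ for the same maximum over bipartite graphs. Both are finite for $\theta<2\sqrt{k-1}$ by the Alon--Boppana theorem, and infinite otherwise \cite{MSS}. The spectral Moore problem asks for their values.

Using Nozaki's linear programming method \cite{N}, Cioab\u{a}, Koolen, Nozaki and Vermette \cite{CKNV} bounded $v(k,\theta)$, and Cioab\u{a}, Koolen and Nozaki \cite{CKN} bounded $b(k,\theta)$. For instance, the case $t=5$ of the main theorem of \cite{CKN} states that
\begin{equation}\label{eq:ckn}
b(k,\theta)\leq 2\left(k+\frac{k(k-1)^2}{2k-1-\theta^2}\right)
\qquad\text{if } k-1<\theta^2\leq 2(k-1).
\end{equation}
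Only certain distance-regular graphs attain these bounds, and such graphs are scarce; see \cite{CKN,CGNX}. Gupta \cite{Gu} recently studied $v(k,\theta)$ for fixed $\theta$ and large $k$. Much less is known when $\theta$ has order $\sqrt k$. The principal examples there are the incidence graphs of projective planes, generalized quadrangles and generalized hexagons. They have about $2k^2$, $2k^3$ and $2k^5$ vertices, and second eigenvalues about $\sqrt k$, $\sqrt{2k}$ and $\sqrt{3k}$.

In this paper, we ask how good the bounds are when no extremal graph is available. As $\theta$ approaches $\sqrt{2k}$ from below, the right side of \eqref{eq:ckn} grows from order $k^2$ to order $k^3$. The best lower bound that we know of in the literature stays at order $k^2$. We show that the upper bound gives the true order, as far as $k^{5/2}$.

\begin{theorem}\label{thm:window}
There is an absolute constant $\eta>0$ with the following property. Let $Q$ be a sufficiently large even power of a prime $p$, let $\ell\leq\eta Q$ be a positive multiple of $\sqrt Q$, and put $k=Q+\ell$. Then
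\[
\frac{2\eta}{p}\cdot\frac{Q^3}{\ell}\leq b(k,\sqrt{2Q})\leq 20\cdot\frac{Q^3}{\ell}
\qquad\text{and}\qquad
b(k,\sqrt{3Q})\geq\frac{2\eta}{p}\cdot\frac{Q^4}{\ell}.
\]
\end{theorem}

Near the Ramanujan bound, the construction needs no arithmetic condition on $k$.

\begin{theorem}\label{thm:ramanujan}
With the same $\eta$, for all sufficiently large $k$ and all real $\ell$ with $\sqrt k\leq\ell\leq\eta k/2$,
\[
b\left(k,2\sqrt{k-1-\ell}\right)\geq\frac{\eta}{3}\cdot\frac{k^6}{\ell}.
\]
In particular, $b(k,2\sqrt{k-1}-1)\geq\eta k^{11/2}/3$.
\end{theorem}

Our third result concerns the Moore graphs themselves. For $k\geq3$ and $d\geq2$, let
\[
M(k,d)=1+k\sum_{i=0}^{d-1}(k-1)^i,
\]
and let $\theta_d=\theta_d(k)$ be the second eigenvalue that a Moore graph of valency $k$ and diameter $d$ would have (see Section~\ref{sec:pre}). The bound of \cite{CKNV} is $v(k,\theta_d)\leq M(k,d)$, with equality only for Moore graphs. By the theorems of Hoffman and Singleton \cite{HS}, Bannai and Ito \cite{BI} and Damerell \cite{D}, these do not exist for $k>57$.

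In the classical degree--diameter problem, the absence of Moore graphs has no effect on the leading term. Cames van Batenburg and Korsky \cite{CK} constructed graphs of any fixed diameter $d$ with $(1-o(1))M(k,d)$ vertices, and the known improvements of the Moore bound are of lower order \cite{Ga}. In the spectral problem a constant factor is lost.

\begin{theorem}\label{thm:gap}
Let $d\geq2$.
\begin{enumerate}
\item[(1)] If $k\geq64$, then $v(k,\theta_d)\leq(1-10^{-6})M(k,d)$.
\item[(2)] If $k\geq10^4$, then $v(k,\theta_d)\leq\frac{15}{16}M(k,d)$.
\item[(3)] For $\theta_2=(\sqrt{4k-3}-1)/2$, we have $v(k,\theta_2)\leq\left(\frac34+O(k^{-1/2})\right)k^2$.
\end{enumerate}
\end{theorem}

The constant $3/4$ cannot be lowered below $1/2$. Indeed, for $k=4^m-1$, the antipodal distance-regular graphs of de Caen, Mathon and Moorhouse \cite{CMM} have $(k+1)^2/2$ vertices and second eigenvalue $\sqrt{k+1}-1\leq\theta_2$.

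Section~\ref{sec:pre} collects the polynomials and the eigenvalue estimates that we need. Section~\ref{sec:lower} describes a way of raising the valency of a covering graph without raising its second eigenvalue, and proves Theorems~\ref{thm:window} and \ref{thm:ramanujan}. Section~\ref{sec:upper} proves Theorem~\ref{thm:gap}. Section~\ref{sec:conclusions} states what remains open.

\section{Preliminaries}\label{sec:pre}

Throughout, $A$ is the adjacency matrix of a $k$-regular graph, $J$ is the all-ones matrix and $\one$ is the all-ones vector. Put $q=k-1$. Define
\[
F_0=1,\qquad F_1=x,\qquad F_2=x^2-k,\qquad F_i=xF_{i-1}-qF_{i-2}\quad(i\geq3).
\]
The entries of $F_i(A)$ count non-backtracking walks of length $i$. The sums $H_j=F_0+\cdots+F_j$ satisfy
\begin{equation}\label{eq:rec}
H_0=1,\qquad H_1=x+1,\qquad H_j=xH_{j-1}-qH_{j-2}\quad(j\geq2),
\end{equation}
and $H_d(k)=M(k,d)$. A $k$-regular graph is a Moore graph of diameter $d$ exactly when $H_d(A)=J$. Accordingly, we define $\theta_d$ to be the largest zero of $H_d$.

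By \eqref{eq:rec}, $H_j$ is the characteristic polynomial of the symmetric tridiagonal $j\times j$ matrix with diagonal $(-1,0,\ldots,0)$ and off-diagonal entries $\sqrt q$. The zeros of consecutive polynomials therefore interlace strictly. It follows that $H_j(\theta_d)>0$ for $j<d$, and that $0<\theta_d<2\sqrt q$ for $d\geq2$.

\begin{lemma}\label{lem:g}
The polynomial $g(x)=H_d(x)/(x-\theta_d)$ is a linear combination of $F_0,\ldots,F_{d-1}$ with positive coefficients.
\end{lemma}
\begin{proof}
The Christoffel--Darboux identity for \eqref{eq:rec} gives
\[
H_{d-1}(\theta_d)\,g(x)=\sum_{j=0}^{d-1}q^{d-1-j}H_j(\theta_d)H_j(x).\qedhere
\]
\end{proof}

The next lemma says that a graph with small $\lambda_2$ has few very negative eigenvalues. Estimates of this type, and the use of Schur products to prove them, come from work on colouring one-sided expanders \cite{BHSV,Hs}. We include a proof of the form that we need.

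\begin{lemma}\label{lem:negative}
Suppose that $\lambda_2\leq\theta$, where $\theta\geq0$. For $1\leq r\leq n-1$,
\[
\lambda_{n-r+1}\geq-k\sqrt{\frac1r+\frac{\theta}{k}}.
\]
\end{lemma}
\begin{proof}
We may assume that $\lambda_{n-r+1}=-\beta k$ with $\beta>0$. Let $P$ be the orthogonal projection onto the span of $r$ orthonormal eigenvectors for the $r$ smallest eigenvalues, and put $p_x=\sqrt{P_{xx}}$. If $p_x=0$, then row $x$ of $P$ vanishes, and we omit $x$ from the sums below.

Define $Z_{xy}=P_{xy}^2/(p_xp_y)$, with zeros in the omitted rows and columns. By the Schur product theorem, $Z$ is positive semidefinite. Its trace is $r$. Since $\sum_yP_{xy}^2=p_x^2$,
\[
\one^\top Z\one\leq\frac12\sum_{x,y}P_{xy}^2\left(p_x^{-2}+p_y^{-2}\right)\leq n.
\]
The matrix $\theta I+(k/n)J-A$ is also positive semidefinite, so $\tr(AZ)\leq\theta r+k$. Summing over ordered adjacent pairs and using the Cauchy--Schwarz inequality, we get
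\[
(\beta kr)^2\leq\Big(\sum_{x\sim y}P_{xy}\Big)^2\leq\tr(AZ)\sum_{x\sim y}p_xp_y\leq(\theta r+k)kr.\qedhere
\]
\end{proof}

For a regular bipartite graph $X$ with parts of size $N\geq2$, let $\sigma(X)$ be the operator norm of its biadjacency matrix on $\one^\perp$. Then $\sigma(X)=\lambda_2(X)$, and $\sigma$ is subadditive under edge-disjoint unions on the same two parts.

A \emph{$C$-fold cover} of $X$ is obtained by replacing each vertex with a \emph{fibre} of $C$ vertices, and each edge with a perfect matching between the two fibres. Its adjacency matrix preserves the space $V_0$ of functions that are constant on fibres, and acts there as the adjacency matrix of $X$. The eigenvalues on $V_1=V_0^\perp$ are called \emph{new}. We use two published results.

\begin{theorem}[Marcus, Spielman and Srivastava \cite{MSS}]\label{thm:mss}
For $k\geq3$, every $k$-regular bipartite graph has a $2$-fold cover whose new eigenvalues lie in $[-2\sqrt{k-1},2\sqrt{k-1}]$.
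\end{theorem}

\begin{theorem}[Zhu \cite{Z}]\label{thm:zhu}
There are absolute constants $K\geq1$ and $N_0$ such that, whenever $N\geq N_0$ and $1\leq s\leq\sqrt N$, some simple $s$-regular bipartite graph $B$ with parts of size $N$ has $\sigma(B)\leq K\sqrt s$.
\end{theorem}

Zhu proves this for a uniformly random graph, with high probability, in the larger range $s=O(N^{2/3})$. From now on we fix $K$ and set $\eta=(100K)^{-2}$.

\section{Lower bounds from covering graphs}\label{sec:lower}

In this section, we start from a cover whose base graph has smaller non-trivial eigenvalues than the cover itself. We then add complete bipartite graphs between fibres. The added edges annihilate $V_1$, so they raise the valency and leave the new eigenvalues unchanged. An exact form of this device underlies the symmetric designs of Wallis \cite{Wa} and McFarland \cite{Mc}.

\begin{lemma}\label{lem:pack}
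Let $X$ be a $k$-regular bipartite graph with parts of size $N\geq N_0$. If $1\leq s\leq\sqrt N$ and $2sk\leq N$, then there is an $s$-regular bipartite graph $B$ on the same parts, with no edge in common with $X$, such that $\sigma(B)\leq K\sqrt s$.
\end{lemma}
\begin{proof}
Let $U$ and $W$ be the parts of $X$. Take a graph $B_0$ from Theorem~\ref{thm:zhu} with parts $U$ and $W'$. Call $w\in W$ and $w'\in W'$ compatible if their neighbourhoods in $U$ are disjoint. Each vertex of $W\cup W'$ is incompatible with at most $sk\leq N/2$ vertices of the other set. By Hall's theorem, there is a bijection between $W$ and $W'$ that consists of compatible pairs. Identifying $W'$ with $W$ along this bijection turns $B_0$ into the required graph.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $X$ and $s$ be as in Lemma~\ref{lem:pack}, and let $\theta<k$. Suppose that $X$ has a $C$-fold cover whose new eigenvalues lie in $[-\theta,\theta]$, and that
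\[
\sigma(X)+KC\sqrt s\leq\theta.
\]
Then $b(k+Cs,\theta)\geq2CN$.
\end{proposition}
\begin{proof}
Take $B$ from Lemma~\ref{lem:pack}. For each edge of $B$, add to the cover all $C^2$ edges between the two corresponding fibres. The resulting graph $\Gamma$ is bipartite and $(k+Cs)$-regular. It is simple because $B$ and $X$ share no edge.

The added edges have adjacency matrix $A_B\otimes J_C$, which is zero on $V_1$ and acts as $CA_B$ on $V_0$. Thus the eigenvalues of $\Gamma$ on $V_1$ are the new eigenvalues of the cover. On $V_0$ they are the eigenvalues of $A_X+CA_B$. Apart from one copy of each of $\pm(k+Cs)$, these have absolute value at most $\sigma(X)+C\sigma(B)\leq\theta$. Hence $\lambda_2(\Gamma)\leq\theta$, and in particular $\Gamma$ is connected.
\end{proof}

For Theorem~\ref{thm:window} we use quotients of Wenger graphs \cite{We}, in the manner of F\"uredi \cite{F}. The spectrum of the Wenger graphs was found in \cite{CLL}, and the following calculation is of the same kind.

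\begin{lemma}\label{lem:wenger}
Let $Q$ be a power of a prime $p$, let $m\geq2$, and let $C\leq Q$ be a power of $p$. There is a $Q$-regular bipartite graph $X$ with parts of size $Q^m$ and $\sigma(X)\leq\sqrt{(m-1)Q}$ that has a $C$-fold cover with all new eigenvalues in $[-\sqrt{mQ},\sqrt{mQ}]$.
\end{lemma}
\begin{proof}
Choose an additive subgroup $H$ of index $C$ in $\F_Q$, and put $G=\F_Q^{m-1}\times(\F_Q/H)$. Let $\widetilde X$ have two copies of $\F_Q\times G$ as its parts, with $(x,y)$ adjacent to $[a,z]$ when
\[
y+z=(ax,ax^2,\ldots,ax^m)\quad\text{in }G.
\]
Forgetting the last coordinate of $G$ exhibits $\widetilde X$ as a $C$-fold cover of a $Q$-regular bipartite graph $X$ with parts of size $Q^m$.

Fix a non-trivial additive character $\psi$ of $\F_Q$. The characters of $G$ are the maps $y\mapsto\psi(\alpha\cdot y)$, where $\alpha\in\F_Q^m$ and $\psi$ is trivial on $\alpha_mH$. Those with $\alpha_m=0$ correspond to $V_0$. Put $P_\alpha(x)=\sum_{i=1}^m\alpha_ix^i$. The biadjacency matrix of $\widetilde X$ sends the function $\phi(a)\psi(-\alpha\cdot z)$ to $(S_\alpha\phi)(x)\psi(\alpha\cdot y)$, where
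\[
S_\alpha(x,a)=\psi(-aP_\alpha(x)).
\]
It is therefore unitarily equivalent to the direct sum of the matrices $S_\alpha$.

The matrix $S_0=J$ has singular values $Q,0,\ldots,0$. For $\alpha\neq0$, the $(x,x')$-entry of $S_\alpha S_\alpha^*$ equals $Q$ if $P_\alpha(x)=P_\alpha(x')$, and equals $0$ otherwise. Hence $\|S_\alpha\|^2\leq Q\deg P_\alpha$. This is at most $mQ$ for every $\alpha\neq0$, and at most $(m-1)Q$ if also $\alpha_m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $m\in\{2,3\}$, and let $C$ be the largest power of $p$ not exceeding $\eta Q/\ell$. Then $C\leq\sqrt Q$, so $C$ divides $\sqrt Q$ and hence $\ell$. Put $s=\ell/C$. Since $s\leq\eta Q$, the graph $X$ of Lemma~\ref{lem:wenger} satisfies the hypotheses of Lemma~\ref{lem:pack}. Moreover $C^2s=C\ell\leq\eta Q$, so
\[
\sigma(X)+KC\sqrt s\leq\left(\sqrt{m-1}+0.01\right)\sqrt Q\leq\sqrt{mQ}.
\]
Proposition~\ref{prop:blocks} gives
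\[
b(k,\sqrt{mQ})\geq2CQ^m\geq\frac{2\eta}{p}\cdot\frac{Q^{m+1}}{\ell}.
\]
For the upper bound, put $\theta^2=2Q$ in \eqref{eq:ckn}. As $2k-1-\theta^2=2\ell-1\geq\ell$ and $k\leq2Q$, we get
\[
b(k,\sqrt{2Q})\leq2\left(2Q+\frac{8Q^3}{\ell}\right)\leq\frac{20Q^3}{\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramanujan}]
Let $C$ be the largest power of $2$ not exceeding $\eta k/(2\ell)$, and put $s=\lceil\ell/C\rceil$. Since $C\leq\sqrt k\leq\ell$, we have
\[
\ell\leq Cs\leq2\ell\leq\eta k\qquad\text{and}\qquad C^2s\leq\eta k.
\]
Set $k'=k-Cs$. By the prime number theorem, for large $k$ there is a prime $Q$ with $k'-\eta k\leq Q+1<k'$.

The incidence graph of a generalized hexagon of order $(Q,Q)$ is $(Q+1)$-regular and has $\sigma=\sqrt{3Q}$ \cite[Section~6.5]{BCN}. Its parts have size $N=1+Q+\cdots+Q^5\geq0.9k^5$. Use Lemma~\ref{lem:pack} to add a graph of valency $k'-Q-1\leq\eta k$. This gives a $k'$-regular bipartite graph $X$ with $\sigma(X)\leq(\sqrt3+0.01)\sqrt k$.

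By repeated use of Theorem~\ref{thm:mss}, $X$ has a $C$-fold cover whose new eigenvalues have absolute value at most $\theta=2\sqrt{k'-1}$. Also,
\[
\sigma(X)+KC\sqrt s\leq(\sqrt3+0.02)\sqrt k<1.9\sqrt k<\theta.
\]
Since $\theta\leq2\sqrt{k-1-\ell}$ and $C>\eta k/(4\ell)$, Proposition~\ref{prop:blocks} yields
\[
b\left(k,2\sqrt{k-1-\ell}\right)\geq2CN\geq\frac{\eta k^6}{3\ell}.
\]
For the last assertion, take $\ell=\sqrt k$ and note that $2\sqrt{k-1-\sqrt k}\leq2\sqrt{k-1}-1$.
\end{proof}

Theorem~\ref{thm:window} also gives a lower bound at the Moore eigenvalue for diameter three.

\begin{corollary}\label{cor:three}
If $k=4^e+2^e$ and $e\to\infty$, then $v(k,\theta_3)=\Omega(k^{5/2})$.
\end{corollary}
\begin{proof}
Put $Q=4^e$. Since $H_3(x)=x(x^2-2q)+x^2-q$ and $q=Q+\sqrt Q-1$, we have
\[
H_3(\sqrt{2Q})=-2\sqrt{2Q}\,(\sqrt Q-1)+Q-\sqrt Q+1<0.
\]
Thus $\theta_3>\sqrt{2Q}$. Now apply Theorem~\ref{thm:window} with $\ell=\sqrt Q$.
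\end{proof}

\section{Non-existence of approximate spectral Moore graphs}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:gap}. As in Johnson's refinement of the sphere-packing bound \cite{J}, the gain comes from the fact that certain counts are integers. The hypothesis $\lambda_2\leq\theta_d$ does not prevent eigenvalues near $-k$, and these need separate treatment.

Let $\Gamma$ be a $k$-regular graph of order $n$ with $\lambda_2\leq\theta$, where $\theta=\theta_d$. Let $u_1=\one/\sqrt n,u_2,\ldots,u_n$ be orthonormal eigenvectors for $\lambda_1,\ldots,\lambda_n$. Put
\[
M=M(k,d),\qquad\mu=\frac Mn,\qquad\delta=\mu-1,\qquad
\rho_r=\frac{\theta-\lambda_{n-r+1}}{k-\theta}\quad(1\leq r\leq n-1).
\]
We first apply the linear programming argument of \cite{N,CKNV} at a single vertex.

\begin{lemma}\label{lem:local}
We have $\delta\geq0$. For every vertex $x$ and $1\leq r\leq n-1$,
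\[
\sum_{i=2}^{n-r+1}H_d(\lambda_i)^2u_i(x)^2\leq\rho_r\,n\mu\delta.
\]
\end{lemma}
\begin{proof}
Let $g$ be as in Lemma~\ref{lem:g}. The matrix $g(A)$ is non-negative and has row sums $g(k)$. Its $(x,y)$-entry vanishes unless $x$ and $y$ are at distance less than $d$, and in that case $H_d(A)_{xy}\geq1$. Therefore
\[
\big(H_d(A)g(A)\big)_{xx}=\sum_yH_d(A)_{xy}\,g(A)_{xy}\geq g(k).
\]
By the spectral decomposition, the left side equals
\[
\mu g(k)-\sum_{i=2}^n(\theta-\lambda_i)g(\lambda_i)^2u_i(x)^2.
\]
Since $g(k)=n\mu/(k-\theta)$, it follows that
\[
\sum_{i=2}^n(\theta-\lambda_i)g(\lambda_i)^2u_i(x)^2\leq\frac{n\mu\delta}{k-\theta}.
\]
All terms on the left are non-negative, so $\delta\geq0$. Finally, $H_d(\lambda_i)^2=(\theta-\lambda_i)^2g(\lambda_i)^2$, and $\theta-\lambda_i\leq\rho_r(k-\theta)$ for $2\leq i\leq n-r+1$.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $\Gamma$ is not a Moore graph of diameter $d$. Then $\delta>0$, and
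\begin{equation}\label{eq:eig}
|H_d(\lambda_i)|\leq n\delta(\delta+\rho_1\mu)\qquad(2\leq i\leq n).
\end{equation}
Moreover, for $1\leq r\leq n-1$,
\begin{equation}\label{eq:key}
1\leq\delta+(r-1)\,\delta\,(\delta+\rho_1\mu)^2+\rho_r\mu.
\end{equation}
\end{proposition}
\begin{proof}
The symmetric integer matrix $L=H_d(A)-J$ is non-zero and has row sums $n\delta$. Its eigenvalues are $n\delta$ and $H_d(\lambda_i)$ for $i\geq2$. By integrality and Lemma~\ref{lem:local} with $r=1$, each row satisfies
\[
\sum_y|L_{xy}|\leq\sum_yL_{xy}^2=n\delta^2+\sum_{i=2}^nH_d(\lambda_i)^2u_i(x)^2\leq n\delta(\delta+\rho_1\mu).
\]
Hence $\delta>0$. The largest absolute row sum bounds every eigenvalue of $L$, which proves \eqref{eq:eig}.

Integrality also gives $\tr L^2\geq\sum_{x,y}L_{xy}=n^2\delta$. To bound $\tr L^2$ from above, use \eqref{eq:eig} for the last $r-1$ indices. For $2\leq i\leq n-r+1$, use Lemma~\ref{lem:local} summed over $x$. We obtain
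\[
n^2\delta\leq\tr L^2\leq n^2\delta^2+(r-1)n^2\delta^2(\delta+\rho_1\mu)^2+n^2\rho_r\mu\delta.
\]
Dividing by $n^2\delta$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Since $k\geq64$, the graph $\Gamma$ is not a Moore graph of diameter $d$ \cite{HS,BI,D}, so Proposition~\ref{prop:key} applies. We may assume that $n>1000$, because otherwise $n<M/4$. Put $\tau=\theta/k$, so that $\tau<2\sqrt{k-1}/k$. The inequality $\lambda_n\geq-k$ and Lemma~\ref{lem:negative} give
\[
\rho_1\leq\frac{1+\tau}{1-\tau},\qquad\rho_r\leq\frac{\tau+\sqrt{1/r+\tau}}{1-\tau}.
\]

(1) Here $\tau<0.2481$, so $\rho_1<1.66$ and $\rho_{1000}<0.994$. If $\delta\leq2\cdot10^{-6}$, then the right side of \eqref{eq:key} with $r=1000$ is less than
\[
2\cdot10^{-6}\,(1+999\cdot2.8)+0.9941<1.
\]
Hence $\delta>2\cdot10^{-6}$, and $n<(1-10^{-6})M$.

(2) Here $\tau<0.02$, so $\rho_1<1.041$ and $\rho_2<0.757$. If $\delta\leq1/15$, then the right side of \eqref{eq:key} with $r=2$ is less than
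\[
0.067+0.093+0.808<1.
\]
Hence $\delta>1/15$, and $n<15M/16$.

(3) We may assume that $\delta\leq1/3$. We have $H_2(x)=(x-\theta)(x+\theta+1)$ and $\theta-\lambda_n=\rho_1(k-\theta)$. Therefore
\[
\frac{H_2(\lambda_n)}{M}=\rho_1\cdot\frac{\rho_1(k-\theta)-2\theta-1}{k+\theta+1}=\rho_1^2-O(k^{-1/2}).
\]
Put $y=\rho_1\mu$. Since $M=\mu n$, inequality \eqref{eq:eig} becomes
\[
y^2\leq\mu\delta(\delta+y)+O(k^{-1/2}).
\]
Inequality \eqref{eq:key} with $r=1$ says that $\delta+y\geq1$. The function $y^2/(\delta+y)$ is increasing for $y>0$, so
\[
(1-\delta)^2\leq\frac{y^2}{\delta+y}\leq\delta(1+\delta)+O(k^{-1/2}).
\]
Thus $\delta\geq1/3-O(k^{-1/2})$. As $M=k^2+1$, the assertion follows.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that the bipartite bound of \cite{CKN} has the correct order of magnitude for a family of parameters at which the order ranges from $k^2$ to $k^{5/2}$. We have also shown that the bound of \cite{CKNV} is not asymptotically attained at the Moore eigenvalue, for any diameter $d\geq2$ and $k\geq64$.

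These results fall short of solving the spectral Moore problem for large valency. For fixed $x<2$, our constructions give only $O(k^5)$ vertices with $\lambda_2\leq x\sqrt k$, while the exponent in the upper bound tends to infinity as $x\to2$. We do not know whether any fixed $x<2$ allows an exponent larger than $5$. We have also not settled the conjecture in \cite{CKN} that, for valency at least three, the extremal bipartite graphs of diameter at least five are generalized polygons.

At the Moore eigenvalue, Theorem~\ref{thm:gap} and \cite{CMM} give
\[
\frac12\leq\limsup_{k\to\infty}\frac{v(k,\theta_2)}{k^2}\leq\frac34,
\]
and the exact value is open. For diameter three, the order of $v(k,\theta_3)$ lies between $k^{5/2}$ and $k^3$ for the valencies of Corollary~\ref{cor:three}.

\end{document}
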